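# Sharp range boundaries and critical extinction for a trait-structured population under climate shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Alfaro–Berestycki–Raoul model of a population subject to dispersal, mutation, nonlocal competition and a climate shift. Whenever the population spreads, we locate both ends of its range up to a bounded error. In an environmental gradient both ends carry a Bramson delay. In the mixed environment, where even the spreading speeds were undetermined, the lag behind the climate is bounded, logarithmic, of order $t^{1/3}$, or linear, and we compute it to $O(1)$ in every case. At the critical climate speed the population dies out at the exact rate $1/t$.

## 1. Introduction

### 1.1. The model

For $c\ge0$ and $(x,y)\in\mathbb R^2$, consider
$$
\partial_t n-\Delta n=\Big(r(x-ct,y)-\int_{\mathbb R}K(t,x,y,y')\,n(t,x,y')\,dy'\Big)n .
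$$
The growth rate $r\in L^\infty_{loc}$ is bounded above, and $K$ is measurable with $0<K_-\le K\le K_+$. The datum $n_0\ge0$ is bounded, compactly supported and nonzero. Throughout, $n$ is a nonnegative strong solution, bounded on bounded time intervals, and
$$N(t,x)=\int_{\mathbb R} n(t,x,y)\,dy .$$

We treat the three environments of [ABR].

- **(C) Confined:** $r\to-\infty$ as $|x|+|y|\to\infty$.
- **(G) Gradient:** $r=\bar r(y-Bx)$, where $B>0$ and $\bar r\to-\infty$ at $\pm\infty$.
- **(M) Mixed:** $r$ is as in (G) for $x<0$ and as in (C) for $x>0$.

Put $q=\sqrt{1+B^2}$. Let $\lambda$ be the bottom of the spectrum of $-\Delta-r$, and let $\lambda_u\geq\lambda$ be the lowest eigenvalue of $-q^2\partial^2-\bar r$ on $\mathbb R$. The critical speeds of [ABR] are
$$c^*=2\sqrt{-\lambda},\qquad c^{**}=\frac{2q}{B}\sqrt{-\lambda_u},$$
each being $-\infty$ if its eigenvalue is nonnegative. We also set
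$$
\alpha=\frac c{2q},\quad \beta=\sqrt{\lambda_u-\lambda},\quad \gamma=\alpha-\beta,\quad
\rho=-\lambda_u-B^2\alpha^2,\quad \sigma=-\lambda-\frac{c^2}4=\rho+\beta^2-\alpha^2 .
$$
Thus $c<c^*$ means $\sigma>0$, and $c<c^{**}$ means $\rho>0$. In the latter case put
$$\kappa=\sqrt\rho,\qquad \omega^\pm=\frac{B^2c}{q^2}\pm\frac{2\kappa}q .$$

### 1.2. Previous results

To my knowledge, the best results for this Cauchy problem are still those of Alfaro, Berestycki and Raoul [ABR].

- In (C), the population persists if $c<c^*$ and dies out if $c>c^*$.
- In (G), it dies out if $c>c^{**}$. If $c<c^{**}$, the ends of its range are at $\omega^\pm t+o(t)$, and they overshoot $\omega^\pm t$ by at most a constant (their Theorem 4.2).
- In (M), it dies out if $c>\max(c^*,c^{**})$. For noncritical $c$, it persists near $x=ct$ if $c<c^*$, near $x=B^2ct/q^2$ if $c<c^{**}$, and in between if both hold (their Theorem 5.4). For $c<c^{**}$ the spreading speeds are not determined.

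The threshold speeds themselves are not covered. Other work on the model concerns travelling waves [ACR], heavy-tailed data [P] and nonlinear gradients [AP].

Finer results are known for other equations. Bramson's logarithmic delay [Br, HNRR] was extended by Bouin, Henderson and Ryzhik to the cane toads equation with bounded traits and to the nonlocal Fisher–KPP equation [BHR1, BHR2]. For the scalar, local, one-dimensional KPP equation in a shifting habitat, the spreading speeds are known, including nonlocally pulled ones; see [HS, GGM] and the survey [LWY]. Lam and Wu [LW] found the logarithmic corrections when the growth rate is piecewise constant and increasing. These results do not apply here, since the equation has no comparison principle, the traits are unbounded, and in (M) the variables do not separate.

### 1.3. New results

Say that the population **occupies** $I(t)=[X^-(t),X^+(t)]$ if there are $a,C>0$ such that
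$$
a\,\mathbf 1_{I(t)}(x)\le N(t,x)\le Ce^{-a\operatorname{dist}(x,I(t))}\qquad\text{for all large }t\text{ and all }x .
$$
Every sufficiently low level set of $N(t,\cdot)$ then lies within $O(1)$ of $\{X^-(t),X^+(t)\}$.

**Theorem 1.** *In case (G), if $0\le c<c^{**}$, the population occupies $[X^-,X^+]$ with*
$$X^\pm(t)=\omega^\pm t\mp\frac{3}{2q\kappa}\log t .$$

In case (M) with $\beta=0$, put $\vartheta=\pi/2$ if $-\Delta h-rh=\lambda h$ has a bounded positive solution, and $\vartheta=\pi$ otherwise.

**Theorem 2.** *In case (M), if $0\le c<c^{**}$, the population occupies $[X^-,X^+]$ with*
$$X^-(t)=\omega^-t+\frac3{2q\kappa}\log t,\qquad X^+(t)=ct-\frac{L(t)}q,$$
*where the lag $L$ is as follows.*

| | Regime | $L(t)$ |
|---|---|---|
| (a) | $c<c^*$ | $0$ |
| (b) | $c=c^*$, $\beta=0$ | $(3\vartheta^2t/\kappa)^{1/3}$ |
| (c) | $c=c^*$, $\beta>0$ | $\dfrac{\log t}{\min(\gamma,2\beta)}$ if $\gamma\ne2\beta$, and $\dfrac{\log(t\log t)}{\gamma}$ if $\gamma=2\beta$ |
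| (d) | $c>c^*$, $\gamma<\kappa$ | $-\sigma t/\gamma$ |
| (e) | $c>c^*$, $\gamma=\kappa$ | $2(\alpha-\kappa)t+\frac1{2\kappa}\log t$ |
| (f) | $c>c^*$, $\gamma>\kappa$ | $2(\alpha-\kappa)t+\frac3{2\kappa}\log t$ |

We have $\gamma>0$ in (b)–(f), and $\beta>0$ in (d) and (e). If $\beta>0$ and $c^*<c^{**}$, then (a), (c), (d), (e), (f) occur in this order as $c$ increases. In (d) the speed of $X^+$ is $\omega^++(\kappa-\gamma)^2/(q\gamma)$. So a patch in which the population vanishes, and which recedes from it linearly, still accelerates the front.

**Theorem 3.** *Let $c>0$.*

1. *If $c=c^*$ in (C), $c=c^{**}$ in (G), or $c=\max(c^*,c^{**})$ in (M), then $\sup_xN(t,x)\asymp 1/t$ as $t\to\infty$.*
2. *If $c=c^{**}<c^*$ in (M), then for large $t$*
$$N(t,x)\le \frac C{1+|x-ct|},\qquad N(t,ct)\asymp1,\qquad N(t,B^2ct/q^2)\asymp \frac1t .$$

The assumptions on $r$ and $K$ are exactly those of [ABR].

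The proofs first bound $n$ from above by a sharp envelope. The equal-time Harnack argument of [ABR], applied relative to that envelope, then makes linear subsolutions usable. The barriers at moving Dirichlet boundaries follow the strategy of [HNRR]; see also [AGX]. Regime (b) is an analogue of the $t^{1/3}$ law for critical branching Brownian motion with absorption [K, BBS]. The threshold $\gamma=2\beta$ parallels the transition from semipushed to fully pushed fronts in [T]. We use no results from these papers.

**Conventions.** The letters $a,C$ denote positive constants that may change from line to line. A bound containing $C_\mu$ holds for every $\mu\ge0$. The symbol $o(\cdot)$ refers to $t\to\infty$, uniformly in the region considered.

## 2. Comparison lemmas

### 2.1. Coordinates

In case (C), set $B=0$ and $\lambda_u=\lambda$. Define $z=(s,Y)$ and $u$ by
$$
s=-\frac{(x-ct)+By}{q},\qquad Y=\frac{y-B(x-ct)}q,\qquad u=e^{-B\alpha Y}n .
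$$
Let $V=-r-\lambda_u$, regarded as a function of $z$, and let $\mathcal N=\int Kn\,dy'$. Then
$$
\mathcal Lu:=u_t-\Delta u+2\alpha u_s+(V-\rho)u=-\mathcal Nu .
$$
With $P=-\Delta+V$ we have
$$
\mathcal L(e^{\alpha s}w)=e^{\alpha s}(\partial_t+P+\beta^2-\sigma)w. \tag{1}
$$
A position $x$ corresponds to the line $s+BY=\tau$, where $\tau=q(ct-x)$. On this line
$$
K_-N\le\mathcal N\le K_+N,\qquad N=q\int e^{B\alpha Y}u(t,\tau-BY,Y)\,dY. \tag{2}
$$

Let $d(z)$ be the distance from $z$ to $\{0\}$ in (C), to $\{Y=0\}$ in (G), and to $\{Y=0,\ s\ge0\}$ in (M). Note that $d\ge|Y|$. A **core** is a set $\{d\le R\}$. The potential $V$ is bounded below, is bounded on each core, and tends to $+\infty$ as $d\to\infty$.

Comparison with the heat equation shows that $u$ has Gaussian decay in $z$, locally uniformly in $t$. As in [ABR], $N_t-N_{xx}\le(\sup r-K_-N)N$, so $N$ and $\mathcal N$ are bounded. The parabolic Harnack inequality and interior Hölder estimates therefore hold for $u$ uniformly on each core. In particular $u>0$ for $t>0$, and by (2), $u$ is bounded on each core.

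We use the maximum principle in the following form. If $v$ grows at most exponentially, $v\le0$ on the parabolic boundary, and $\mathcal Lv\le0$ a.e. on $\{v>0\}$, then $v\le0$.

### 2.2. Envelopes

Call $E(t,z)>0$ **tame** if $\log E$ is Lipschitz. Functions given only for large $t$ are extended tamely to all $t$.

Mollifying $\log E$ gives a smooth function $\tilde E\asymp E$ with $\mathcal L\tilde E\ge(V-C)\tilde E$, and likewise for $P$. Hence there are a core $\mathcal C$ and a number $\varepsilon_0\in(0,\frac14]$, depending only on the Lipschitz constant of $\log E$, such that after normalisation
$$
2\varepsilon_0E\le\tilde E\le4\varepsilon_0E,\qquad \mathcal L\tilde E\ge\tilde E\ \text{ off }\mathcal C,\qquad \mathcal L\tilde E\ge-\tfrac12E\ \text{ on }\mathcal C. \tag{3}
$$

An **envelope** is a tame $E$ such that, on each core, $u\le CE$ for large $t$. The constant $1$ is an envelope.

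**Lemma 4.** *Let $E$ be an envelope.*

1. *Everywhere, $u\le C_\mu Ee^{-\mu d}$, $\;N(t,x)\le CE(t,\tau,0)$, and $\mathcal N\le CEe^{Cd}$.*
2. *Given $R,\varepsilon'>0$, there is $\varepsilon>0$ such that $\mathcal N\le\varepsilon'E$ at every point where $t\ge2$, $d\le R$ and $u\le\varepsilon E$.*

*Proof.* Apply (3) to the tame function $Ee^{-\mu d}$, and compare a multiple of the result with $u$ outside the corresponding core. Gaussian decay handles bounded times. This gives the first bound. The other two follow from (2), tameness and $d\ge |Y|$.

For part 2, fix such a point $(t,z)$ and put $v=u/E(t,z)$. By part 1, the portion of the integral (2) outside a large disc centred at $z$ contributes at most $\varepsilon'E(t,z)/2$ to $\mathcal N$. On that disc, during $[t-1,t]$, the function $v$ is uniformly bounded and uniformly Hölder continuous. Harnack's inequality gives $v(t-\theta,\cdot)\le C_\theta\varepsilon$ there, so $v(t,\cdot)\le C_\theta\varepsilon+C\theta^{a}$. Choose $\theta$ small, then $\varepsilon$ small. ∎

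### 2.3. Barriers

Let $\Omega=\{t>T,\ b_1(t)<s<b_2(t)\}$, where $T\geq2$ and each $b_i$ is smooth or infinite. Let $\mathcal E$ be tame, with $\mathcal C$ and $\varepsilon_0$ as in (3).

A function $W$ of at most exponential growth is an **upper** ($+$) or **lower** ($-$) **barrier with margin $\mathcal E$** if, in $\Omega$,
$$\pm\mathcal LW\ge\mathcal E\ \text{ on }\mathcal C,\qquad \pm\mathcal LW\ge-\varepsilon_0\mathcal E\ \text{ off }\mathcal C .$$
By (3), this implies
$$
\pm\mathcal L(W\pm\tilde{\mathcal E})\ge\varepsilon_0\mathcal E\quad\text{in }\Omega. \tag{4}
$$
In applications we check that $\pm\mathcal LW\ge(a\mathbf 1_{\mathcal C}-\varepsilon)\mathcal E$ with $\varepsilon/a$ small, usually with $\varepsilon=o(1)$ and $T$ large. Then $W$ is a barrier with margin $a\mathcal E/2$. We say that its margin is proportional to $\mathcal E$.

**Lemma 5.** *Let $W$ be an upper barrier with margin $\mathcal E$. Suppose that*

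- *$W\ge0$ on $\mathcal C$, and $W\ge-C\mathcal E$ at $t=T$;*
- *$W\ge-\varepsilon_0\mathcal E$ and $u\le C\mathcal E$ on the lateral boundary.*

*Then $u\le C(W+\mathcal E)$ in $\Omega$ for large $t$.*

*Proof.* By (3), $W+(\frac12+C'e^{T-t})\tilde{\mathcal E}$ is a supersolution off $\mathcal C$. For large $C'$ it is nonnegative on $\mathcal C$ and on the parabolic boundary, hence everywhere. Thus $W+\tilde{\mathcal E}\ge\tilde{\mathcal E}/4$ from some time $T'$ on. A multiple of $W+\tilde{\mathcal E}$ therefore dominates $u$ at time $T'$ and on the later lateral boundary. Conclude by (4). ∎

**Lemma 6.** *Let $W$ be a lower barrier with margin $\mathcal E$, and let $E$ be an envelope with*
$$W\le C_\mu e^{-\mu d}\min(E,\mathcal E/E)\quad\text{in }\Omega. \tag{5}$$
*Suppose that $\{W>\varepsilon_0\mathcal E\}$ is bounded at $t=T$, and that $W\le\varepsilon_0\mathcal E+Cu$ on the lateral boundary. Then $u\ge\varepsilon(W-\mathcal E)$ in $\Omega$ for some $\varepsilon>0$.*

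*Proof.* Let $v=\varepsilon(W-\tilde{\mathcal E})-u$. For small $\varepsilon$, $v\le0$ on the parabolic boundary. Where $v>0$ we have $u<\varepsilon W$, so (4) gives
$$\mathcal Lv\le\varepsilon(\mathcal NW-\varepsilon_0\mathcal E).$$

By (5) and Lemma 4(1), $\mathcal NW\le Ce^{-d}\mathcal E$. This is at most $\varepsilon_0\mathcal E$ outside a core that does not depend on $\varepsilon$.

Inside that core, $v>0$ implies $u\le C\varepsilon E$. Lemma 4(2) then gives $\mathcal NW\le C\varepsilon'\mathcal E\le\varepsilon_0\mathcal E$ once $\varepsilon$ is small. Hence $v\le0$. ∎

Two remarks will be used repeatedly. First, (5) holds if $W\le C_\mu Ee^{-\mu d}$ and $E^2\le C\mathcal E$. Second, in case (M) with $b_2$ finite, we have $|z|\le d+C$ at time $T$. The conditions at $t=T$ are then automatic if $\mp W(T,\cdot)\le C_\mu e^{-\mu d}$.

The last lemma exploits the damping caused by competition.

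**Lemma 7.** *Let $E$ be tame and let $\mathcal D$ be a subset of a core. Suppose that for $t\ge T$ we have $W\ge aE^2$ and $\mathcal LW\ge-CE^2\mathbf 1_{\mathcal D}$ on $\mathbb R^2$, and that $W\asymp E$ within distance $1$ of $\mathcal D$. Then $u\le MW$ for $t\ge T$, for some $M$.*

*Proof.* For all large $M$, $u\le MW$ on $[T,T+1]$. Suppose this holds up to a time $t_1\ge T+1$. Since $\mathcal LW\ge-C'W$, we have $u\le2MW$ up to time $t_1+(\log2)/C'$.

Consider a point of $\mathcal D$, in this further time interval, where $u>MW$. The Hölder estimate for $u/M$ shows that $u\ge aME$ on a disc of fixed radius around it. Hence $\mathcal Nu\ge aM^2E^2$ at that point, with $a$ independent of $M$ and $t_1$.

If $M$ is large, it follows that $\mathcal L(u-MW)\le0$ wherever $u>MW$. So $u\le MW$ on the longer interval, and we iterate. ∎

## 3. The ground state

Let $V_0(Y)=-\bar r(qY)-\lambda_u$. The operator $-\partial_Y^2+V_0$ has simple eigenvalues $0=\nu_0<\nu_1<\cdots$ and orthonormal eigenfunctions $\phi_i$. Both $\phi=\phi_0>0$ and $\phi'$ decay faster than any exponential. (For $\phi'$, use the convexity of $\phi$ near $\pm\infty$.)

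In (G), put $\Phi=\phi(Y)$. In (M), put $\Phi=\chi\phi$ with $\chi=\chi_0(s)\chi_0(s+BY)$. Here $\chi_0$ is smooth and nondecreasing, and equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

We have $V=V_0$ where $\chi\neq0$, and $|z|\le C(1+|Y|)$ where $\nabla\chi\ne0$. So for $f=f(t,s)$,
$$
\mathcal L(\Phi f)=\Phi\,\mathcal L_0f+O\big(\varpi\,(|f|+|f_s|)\big),\qquad \mathcal L_0=\partial_t-\partial_s^2+2\alpha\partial_s-\rho. \tag{6}
$$
The function $\varpi(z)$ is supported in $\{s\geq0\}$ and decays faster than any exponential of $|z|$. It vanishes in (G). Similarly $P(\Phi f)=-\Phi f_{ss}$, with the same error.

**Lemma 8.** *In case (M) there are $h>0$ and $\delta>0$ with $(P+\beta^2)h=0$ and*
$$h=\Phi h_0(s)+h_1,\qquad |h_1|\le C_\mu e^{-(\beta+\delta)|s|-\mu d}.$$
*If $\beta>0$, then $h_0=e^{-\beta s}$, and $-\beta^2$ is an isolated simple eigenvalue of $P$. If $\beta=0$, then $h_0=1$ when $\vartheta=\pi/2$, and $h_0=s+s_0$ for some $s_0$ when $\vartheta=\pi$.*

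*Proof.* **Existence.** Test functions $\Phi f(s/j)$, with $f\in C_c^\infty(1,2)$, show that $\inf\operatorname{spec}P\le0$. This is the inequality $\lambda\le\lambda_u$.

For each $M$ we have $V\ge\min(V_0,M)$ outside a disc. The bottom of the spectrum of $-\partial_Y^2+\min(V_0,M)$ tends to $0$ as $M\to\infty$. So the essential spectrum of $P$ lies in $[0,\infty)$. In the same way, that of $P_j=P+\mathbf 1_{\{s>j\}}$ lies in $[1,\infty)$.

If $\beta>0$, let $h$ be the ground state of $P$. If $\beta=0$ and a bounded positive solution exists, let $h$ be one. Otherwise, note that $\inf\operatorname{spec}P_j\to0$, and let $h$ be a locally uniform subsequential limit of ground states of $P_j$, normalised at the origin.

In each case Harnack chains give $C^{-1}e^{-\Lambda|s|}\le h\le Ce^{\Lambda|s|}$ on each core, with $\Lambda$ independent of the core. The maximum principle outside a core then gives
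$$h\le C_\mu e^{\Lambda|s|-\mu d}. \tag{7}$$
In the third case these bounds are first proved, uniformly in $j$, for the ground states of $P_j$, which are bounded.

**Asymptotics.** The function $v=\chi h$ solves
$$(-\Delta+V_0+\beta^2)v=f:=-2\nabla\chi\cdot\nabla h-h\Delta\chi .$$
By (7) and Caccioppoli's inequality, $e^{\mu|z|}f\in L^2$ for all $\mu$. The coefficients $v_i=\int v\phi_i\,dY$ vanish for $s\le0$ and solve $-v_i''+k_i^2v_i=f_i$, where $k_i=\sqrt{\beta^2+\nu_i}$. Hence, for $i\ge1$,
$$v_i=g_i+a_ie^{k_is},\qquad g_i=(2k_i)^{-1}e^{-k_i|\cdot|}*f_i .$$
Fix $k\in(\beta,k_1)$. Young's inequality gives $\sum_{i\ge1}\|e^{k|s|}g_i\|_2^2<\infty$.

By (7), only finitely many $a_i$ are nonzero. If $i\ge1$ were the largest such index, then $e^{-k_is}v-a_i\phi_i\to0$ in $L^2$ of unit strips as $s\to\infty$. This is impossible, since $v\ge0$ and $\phi_i$ changes sign. So all the $a_i$ vanish.

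Finally, $v_0=h_0+O(e^{-\mu s})$ as $s\to\infty$ for all $\mu$, where $h_0''=\beta^2h_0$. The Harnack lower bound shows that $h_0\not\equiv0$. Also $h_0$ is bounded on $s\geq0$ if $h$ is bounded. After rescaling $h$, the function $h_0$ therefore has one of the stated forms.

We now know that $e^{k|s|}h_1\in L^2$ and that $(P+\beta^2)h_1$ decays faster than any exponential. The local maximum estimate for $|h_1|$, which needs only a lower bound on $V$, gives $|h_1|\le Ce^{-k|s|}$. Interpolating with (7) gives the bound on $h_1$. In particular, when $\beta=0$, $h$ is bounded exactly when $h_0=1$. ∎

When $\beta>0$, put $H=e^{\alpha s}h$. By (1) and Lemma 8,
$$\mathcal LH=-\sigma H,\qquad H\le C_\mu e^{\gamma s-\mu d},\qquad H\asymp e^{\gamma s}\ \text{ on cores}.$$

More generally, let $k\ge\beta$ with $k>0$. Adding to $r$ a suitable nonnegative multiple of the indicator of a disc in $\{x>0\}$ changes $\beta$ into $k$, by continuity. Lemma 8 for this new rate gives $H_k>0$ with
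$$
\mathcal LH_k\ge(\alpha^2-\rho-k^2)H_k,\qquad H_k\le Ce^{(\alpha-k)s},\qquad H_k\asymp e^{(\alpha-k)s}\ \text{ on cores}. \tag{8}
$$
The maximum principle then yields
$$
u\le C\exp\big((\rho+k^2-\alpha^2)t+(\alpha-k)s\big). \tag{9}
$$

## 4. Reduction to the two edges

In Sections 4–6 we assume $c<c^{**}$. Put
$$S(t)=2(\alpha+\kappa)t-\frac3{2\kappa}\log t .$$
In case (G), define $L$ by the formula in row (f). In both Theorems 1 and 2, $x\in[X^-,X^+]$ then means $\tau\in[L,S]$.

Call $L$ an **edge** if both of the following hold:

- $e^{-a(L(t)-s)_+}$ is an envelope for some $a>0$;
- $\liminf_{t\to\infty}u(t,L(t)+s_1,0)>0$ for some $s_1\in\mathbb R$.

For $S$, use the same definition with $(s-S(t))_+$ in the envelope. By Harnack's inequality, $u$ is eventually bounded below on any disc of fixed radius centred on the axis at an edge.

**It suffices to prove that $L$ and $S$ are edges.** Indeed, the upper bound on $N$ then follows from Lemma 4(1).

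For the lower bound, note that $\mathcal L\Phi=-\kappa^2\Phi+O(\varpi)$. So $\Phi$ is a lower barrier with a small constant margin in $\{L+s_1<s<S\}$, provided $s_1$ is large. The lateral condition of Lemma 6 holds because $\Phi\to0$ as $|Y|\to\infty$ and $u$ is bounded below near the edges. Lemma 6 with $E=1$ gives $u(t,s,0)\ge a$ in this region. Harnack's inequality and (2) then give $N\ge a$ for $\tau\in[L,S]$.

**Regime (a).** Here $\sigma>0$. Let $\psi$ be the principal Dirichlet eigenfunction of $P$ in a large disc. Then $W=e^{\alpha s}\psi$ satisfies $\mathcal LW\le-\frac\sigma2W$. By Lemma 4(2), for small $\varepsilon$ we have $\mathcal N\le\sigma/2$ wherever $u<\varepsilon W$. The maximum principle gives $u\ge\varepsilon W$ for $t\ge2$. Since $e^{-d}$ is an envelope, $L=0$ is an edge. This argument uses only $\sigma>0$.

## 5. Edges moving linearly

### 5.1. Two explicit profiles

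Let $p\in\{\frac12,\frac32\}$. Let $\eta$ be the distance beyond the expected edge, that is,
$$\eta=s-2(\alpha+\kappa)t+\tfrac p\kappa\log t\qquad\text{or}\qquad\eta=2(\alpha-\kappa)t+\tfrac p\kappa\log t-s .$$
In both cases
$$
\mathcal L_0\big(e^{-\kappa\eta}g(t,\eta)\big)=e^{-\kappa\eta}\mathcal Mg,\qquad \mathcal M=\partial_t-\partial_\eta^2+\frac p{\kappa t}\partial_\eta-\frac pt .
$$
Put $\zeta=\eta/\sqrt t$ and $\mathcal A=-\partial_\zeta^2-\frac\zeta2\partial_\zeta-p$. Define
$$\Theta=\zeta e^{-\zeta^2/4}\quad\text{if }p=\tfrac32,\qquad \Theta=\frac1{\sqrt\pi}\int_0^\zeta e^{-\xi^2/4}d\xi\quad\text{if }p=\tfrac12 .$$
In both cases $\mathcal A\Theta=-\Theta/2$.

Choose a smooth $\Psi>0$ on $[0,\infty)$ with $\Psi(0)=2$, $\Psi'(0)=0$, $\Psi''(0)$ very negative, and $\Psi=e^{-\zeta}$ for large $\zeta$. Then
$$\mathcal A\Psi\ge\Psi+\tfrac p\kappa(2|\Theta'|+|\Psi'|)$$
outside a compact subinterval of $(0,\infty)$. For $0<\nu\le\kappa/2$ set
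$$g^\pm=(\sqrt t\mp M)\Theta(\zeta)\pm\Psi(\zeta)\mp e^{-\nu\eta}.$$
Direct computation gives
$$
\pm\mathcal Mg^\pm=\frac1t\Big[\frac M2\Theta+\mathcal A\Psi\pm\frac p\kappa\Theta'+\frac{p(\Psi'-M\Theta')}{\kappa\sqrt t}\Big]+\Big(\nu^2+\frac{p\nu}{\kappa t}+\frac pt\Big)e^{-\nu\eta}.
$$
Fix $M$ large. For $t\ge M^2$ and $\eta\ge0$ we obtain
$$
\pm\mathcal Mg^\pm\ge\frac{\Theta+\Psi}t+\nu^2e^{-\nu\eta},\qquad\text{and}\qquad \pm\mathcal Mg^\pm\ge\frac{M\Theta/2+\Psi}{t}\ \text{ for large }\zeta. \tag{10}
$$
For large $t$ we also have
$$g^\pm(t,0)=\pm1,\qquad g^+\ge\Theta+\Psi/2,\qquad |g^\pm|+|g^\pm_\eta|\le C(1+\eta).$$
For fixed $\eta$, $g^-(t,\eta)\to\Theta'(0)\eta-2+e^{-\nu\eta}$. If $p=\frac32$ and $t$ is large, then $g^-<0$ for $\eta\ge t^{3/4}$.

### 5.2. The edge $S$, and the edge $L$ in (G) and in (f)

Take $p=\frac32$, $W^\pm=\Phi e^{-\kappa\eta}g^\pm$ and $\mathcal E=e^{-(\kappa+\nu)\eta}$. Let $\Omega=\{t>T,\ \eta>0\}$, with one exception: for $L$ in regime (f), fix $k\in(\beta,\alpha-\kappa)$ and take $\Omega=\{t>T,\ 2kt<s<L\}$.

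In case (M) we have $s\ge at$ and $\eta\le Cs$ in $\Omega$, so the error in (6) is $o(\mathcal E)$. By (10), $W^\pm$ are barriers with margin proportional to $\mathcal E$. On $\eta=0$ we have $u\le C\mathcal E$ and $W^-\le0$.

In (f), put $b=\alpha-\kappa-k>0$. On $s=2kt$ we have $\eta=2bt+O(\log t)$, so $W^-\le0$ there. On the same line (9) gives $u\le Ce^{-(2\kappa b+b^2)t}$. This is at most $C\mathcal E$ if we choose $\nu<b/2$.

Lemma 5 now gives $u\le C(1+\eta)e^{-\kappa\eta}$ in $\Omega$. In (f) this bound extends to $s<2kt$ by (9), because $\alpha-k>\kappa$.

Hence $E=e^{-3\kappa\eta_+/4}$ is an envelope, and $E^2\le\mathcal E$ in $\Omega$. Lemma 6 gives $u\ge\varepsilon(W^--C\mathcal E)$. At $Y=0$ and a large fixed $\eta$, the right side has a positive limit. So these curves are edges, and **Theorem 1 is proved**.

### 5.3. Regime (e)

Here $\sigma=-2\kappa\beta$ and $e^{-\kappa L}=e^{\sigma t}/\sqrt t$. Take $p=\frac12$, $\nu=\kappa/2$ and $\eta=L-s>0$. With $A^\pm=e^{\sigma t}(1\mp M/\sqrt t)$, set
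$$
W^\pm=A^\pm H+\Phi e^{-\kappa\eta}\big(g^\pm-(\sqrt t\mp M)\big)=\Phi e^{-\kappa\eta}g^\pm+A^\pm e^{\alpha s}h_1 .
$$
For $s\le L/2$, the function $g^\pm-(\sqrt t\mp M)$ and its $\eta$-derivative are $O(e^{-a\sqrt t})$. For $s\ge L/2$, we have $\varpi=O(e^{-t})$. Thus (6), applied to the first expression, gives
$$
\pm e^{\kappa\eta}\mathcal LW^\pm=\frac M{2t}e^{\beta s}h+\Phi\Big(\pm\mathcal Mg^\pm-\frac M{2t}\Big)+o(1/t).
$$

For $s\le L/2$, the middle term is nonnegative by the second part of (10), since $1-\Theta=o(\Psi)$ there. The first term is at least $a/t$ on cores.

For $s\ge L/2$, we have $e^{\beta s}h=\Phi+o(1)$. The first part of (10) applies, and $\Theta+\Psi\ge a$.

So $W^\pm$ are barriers with margin proportional to $e^{-\kappa\eta}(t^{-1}+e^{-\nu\eta})$.

On $\eta=0$ we have $W^\pm=\pm\Phi+o(1)$. On a given core, $W^+\ge0$ for large $t$: use the first expression for $s\le L/2$ and the second for $s\ge L/2$. Also $|W^\pm|\le C_\mu(1+\eta)e^{-\kappa\eta-\mu d}$. Lemmas 5 and 6 apply as in §5.2, so $L$ is an edge.

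### 5.4. Regime (d)

Put $\eta=L-s$. By (9) with $k=\beta$, the function $E=e^{-\gamma\eta_+}$ is an envelope. Since $2\alpha-L'=\gamma+\kappa^2/\gamma$,
$$\mathcal L_0e^{-b\eta}=(b-\gamma)(\kappa^2/\gamma-b)e^{-b\eta}.$$
As $\gamma<\kappa$, we can choose $\nu\in(0,\gamma]$ so that this coefficient is positive at $b=\gamma+\nu$. In $\{\eta>0\}$ set
$$W=(1+t^{-1})e^{\sigma t}H-2\Phi e^{-(\gamma+\nu)\eta}.$$
Then
$$-e^{\gamma\eta}\mathcal LW=t^{-2}e^{\beta s}h+a\Phi e^{-\nu\eta}+O(e^{-\nu L}).$$
So $W$ is a lower barrier with margin proportional to $e^{-\gamma\eta}(t^{-2}+e^{-\nu\eta})\ge E^2$. Moreover $W\le C_\mu Ee^{-\mu d}$, and $W\le o(1)$ on $\eta=0$. Lemma 6, evaluated at $Y=0$ and a large fixed $\eta$, shows that $L$ is an edge.

## 6. The speed $c=c^*$

In this section $\sigma=0$.

### 6.1. Regime (c): logarithmic lag

For $\eta\ge0$ define
$$F(\eta)=e^{-2\beta\eta}+\int_0^\eta e^{-2\beta\tau-\gamma(\eta-\tau)}d\tau .$$
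Then $F(0)=1$, $F'+2\beta F=e^{-\gamma\eta}$ and $|F'|\le CF$. We have $F\asymp e^{-\min(\gamma,2\beta)\eta}$ if $\gamma\neq2\beta$, and $F\asymp(1+\eta)e^{-\gamma\eta}$ if $\gamma=2\beta$. In both cases
$$F(L(t))\asymp 1/t\asymp L'(t).$$

**Upper bound.** Let $w=e^{-\alpha s}u$ and $m(t)=\|w(t)\|_{L^2}$. By (1),
$$-mm'=Q(w)+\int\mathcal Nw^2,$$
where $Q$ is the quadratic form of $P+\beta^2$. The ground state representation and the spectral gap give
$$Q(w)=\int h^2|\nabla(w/h)|^2\ge a\operatorname{dist}_{L^2}(w,\mathbb Rh)^2 .$$
Define $\ell(t)\ge2$ by $m(t)=m(0)e^{-\gamma(\ell(t)-2)}$. We claim that
$$Q(w)+\int\mathcal Nw^2\ge a\,m^2F(\ell). \tag{11}$$

Since $F$ is bounded, we may assume that $Q(w)\le\varepsilon m^2$ for a small fixed $\varepsilon$. Put
$$f(\tau)=\int_{-1}^1(w/h)(\tau-BY,Y)\,dY .$$
By the spectral gap, $w/m$ is close to $h/\|h\|_2$ in $L^2$. Hence $f(\tau_0)\ge2a_1m$ for some $\tau_0\in[0,1]$, with $a_1>0$ fixed. Let $\tau_1$ be the first point of $[\tau_0,\ell]$ where $f=a_1m$, and let $\tau_1=\ell$ if there is none.

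For $|Y|\le1$ and $\tau\ge0$ we have $h\asymp e^{-\beta\tau}$, and (2) gives $\mathcal N\ge ae^{\gamma\tau}f(\tau)$. By Cauchy–Schwarz, the left side of (11) is at least
$$a\int_{\tau_0}^{\tau_1}e^{-2\beta\tau}\big(f'^2+e^{\gamma\tau}f^3\big)d\tau .$$
The cubic term contributes at least $am^2\int_{\tau_0}^{\tau_1}e^{-2\beta\tau-\gamma(\ell-\tau)}d\tau$. If $\tau_1<\ell$, then $f$ drops by at least $a_1m$ on $[\tau_0,\tau_1]$. The gradient term then contributes at least
$$am^2e^{-2\beta\tau_1}\ge a'm^2\int_{\tau_1}^\ell e^{-2\beta\tau-\gamma(\ell-\tau)}d\tau .$$
Since $\int_1^\ell e^{-2\beta\tau-\gamma(\ell-\tau)}d\tau\asymp F(\ell)$ for $\ell\ge2$, (11) follows.

Thus $\ell'\ge aF(\ell)$, and so $at\le\int_2^\ell d\eta/F(\eta)\le C/F(\ell)$. This gives $\ell\ge L-C$, that is, $m\le Ce^{-\gamma L}$.

The spectral gap and the $L^2\to L^\infty$ bound for the semigroup at time one now give
$$w(t)\le e^{-\frac t2(P+\beta^2)}w(t/2)\le Cm(t/2)\,(h+e^{-at}).$$
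Since $L(t/2)=L(t)+O(1)$ and $L=O(\log t)$, the function $E=e^{-\gamma(L-s)_+}$ is an envelope.

**Lower bound.** Let $\eta=L+D-s>0$, with $D$ a large constant, and set
$$W=e^{-\gamma(L+D)}H-2\Phi e^{-\gamma\eta}F(\eta).$$
Using (6) and $-F''-2\beta F'=\gamma e^{-\gamma\eta}$, we find
$$
-e^{\gamma\eta}\mathcal LW=\gamma L'e^{\beta s}h+2\gamma\Phi e^{-\gamma\eta}+2\Phi L'(F'-\gamma F)+O(\varpi F(\eta)).
$$

The first two terms are nonnegative. On cores their sum is at least $a(t^{-1}+e^{-\gamma\eta})$, with $a$ independent of $D$. Here we use that $e^{-\gamma\eta}\le C/t$ for bounded $s$.

The third term is $o(t^{-1}+e^{-\gamma\eta})$, because $F\to0$ at infinity. The fourth is $O(F(L+D))=O(e^{-aD}/t)$.

For large $D$, therefore, $W$ is a lower barrier with margin proportional to $e^{-\gamma\eta}(t^{-1}+e^{-\gamma\eta})\ge aE^2$. Also $W\le C_\mu Ee^{-\mu d}$, and $W\le o(1)$ on $\eta=0$. Lemma 6, evaluated at $Y=0$ and a large fixed $\eta$, shows that $L$ is an edge.

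### 6.2. Regime (b): lag of order $t^{1/3}$

Here $\beta=0$, $\alpha=\kappa$ and $\kappa L'=\vartheta^2/L^2$. Let $\delta$ be as in Lemma 8.

**Step 1: a corrector.** There is a function $G$ with
$$
PG\ge e^{-\delta|s|},\qquad -C(1+s_+\Phi)\le G\le C,\qquad G\ge-C_\mu(1+s_+)e^{-\mu d}. \tag{12}
$$

To construct it, let $G_0$ be the smoothing of $e^{-\delta|s|}$ from §2.2. Then $PG_0\ge ae^{-\delta|s|}$ off a core, and $PG_0\ge-Ce^{-\delta|s|}$ on it. Also
$$P(-\Phi e^{-\delta s/2})=\tfrac{\delta^2}4\Phi e^{-\delta s/2}+O(\varpi).$$
So for large $M$, the function $G_1=MG_0-\Phi e^{-\delta s/2}$ satisfies $PG_1\ge e^{-\delta|s|}$ outside some disc $\mathcal D$.

After a translation in $s$, the potential $V+\mathbf 1_{\mathcal D}$ is again of type (M), with $\beta=0$. Let $\hat h$ be its positive solution from Lemma 8. Then $P(-\hat h)=\mathbf 1_{\mathcal D}\hat h$, so $G=G_1-M'\hat h$ satisfies (12) for large $M'$.

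**Step 2: the barriers.** If $\vartheta=\pi/2$, put $j=0$, $J=\cos$ and $s_0=0$. If $\vartheta=\pi$, put $j=1$ and $J=\sin$. For the upper and lower barrier respectively, set
$$\ell=L\mp D,\qquad k=\vartheta/\ell,\qquad \zeta=k(s+s_0),\qquad \eta=\ell-s-s_0,\qquad\nu=\kappa/2 .$$
We work in $\Omega=\{t>T,\ \eta>0\}$. There, $-Ck\le\zeta\le\vartheta$ on the support of $\Phi$.

Fix a smooth function $\Xi$ with $\Xi(\zeta)=-\zeta^2$ near $0$, with $\Xi(\vartheta)=1$, and with $-\Xi''-\Xi\ge1$ near $0$ and near $\vartheta$. Define
$$w_0=k^jh+\Phi\,(J(\zeta)-\zeta^j)=\Phi J(\zeta)+k^jh_1,$$
$$w^\pm=w_0\pm M_1k^2G\pm M_2k\Phi\,\Xi(\zeta)\mp k\Phi e^{-\nu\eta},\qquad W^\pm=k^{-1}e^{-\kappa\eta}w^\pm .$$
The constants are chosen in the order $M_1,M_2,D,T$.

Expanding $\kappa\ell'=\vartheta^2/(\ell\pm D)^2$ gives
$$\ell'/\ell-\kappa\ell'=-k^2\pm\theta(t)k^3,\qquad \theta(t)\to(2D\pm\kappa^{-1})/\vartheta .$$
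Write $\mathcal P=\partial_t+P-k^2$. By (1),
$$\pm ke^{\kappa\eta}\mathcal LW^\pm=\pm\mathcal Pw^\pm+\theta k^3w^\pm .$$

Put $\mathcal E_0=k^2e^{-\delta|s|}+M_2k^3+ke^{-\nu\eta}$. We use three facts: $k'/k=O(k^3)$; $|G|\le C/k$ in $\Omega$; and $J-\zeta^j$ and $\Xi$ vanish to second order at $0$. With (6), they give for large $t$
$$
\begin{aligned}
|\mathcal Pw_0|&\le C_1k^2e^{-\delta|s|}+C_1k^3,\\
\mathcal P(k^2G)&\ge k^2e^{-\delta|s|}-C_1k^3,\\
\mathcal P(k\Phi\,\Xi)&=-k^3\Phi\,(\Xi''+\Xi)+o(\mathcal E_0),\\
\mathcal P(-k\Phi e^{-\nu\eta})&=\nu^2k\Phi e^{-\nu\eta}+o(\mathcal E_0),\\
\theta k^3w^\pm&=\theta k^3\Phi J+o(\mathcal E_0).
\end{aligned}
$$
The constant $C_1$ does not depend on $M_1$, $M_2$ or $D$.

Take $M_1=C_1+1$ and $C_2=C_1(1+M_1)$. Since $J>0$ on $(0,\vartheta)$, for any $M_2$ we can choose $D$ so that
$$\theta J-M_2(\Xi''+\Xi)\ge M_2/2\quad\text{on }[-Ck,\vartheta]$$
for large $t$. Then
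$$
\pm ke^{\kappa\eta}\mathcal LW^\pm\ge k^2e^{-\delta|s|}+\tfrac12M_2k^3\Phi+\nu^2k\Phi e^{-\nu\eta}-\big(C_2/M_2+o(1)\big)\mathcal E_0 .
$$
On a core, the first three terms sum to at least $a\mathcal E_0$ for large $t$, with $a$ independent of $M_2$. Indeed, $\Phi$ is bounded below there except for bounded $s$, where the first term dominates.

So for large $M_2$, $W^\pm$ are barriers with margin proportional to $\mathcal E=k^{-1}e^{-\kappa\eta}\mathcal E_0$. The choice of $M_2$ is not circular, since for large $t$ the Lipschitz constant of $\log\mathcal E$ is bounded independently of $M_2$ and $D$.

**Step 3: comparison.** On $\eta=0$ we have $\mathcal E\asymp1$. There (12) gives
$$\pm W^\pm\ge(M_2-CM_1-1)\Phi-o(1).$$
So the lateral conditions of Lemmas 5 and 6 hold for large $M_2$.

On a given core, $w^+\geq0$ for large $t$, for the following reasons.

- For $\zeta$ near $0$, the term $k^jh\asymp k^j(1+s_+)^j$ dominates the others.
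- For $\zeta$ near $\vartheta$, we have $J\geq0$, and $M_2k\Phi\,\Xi$ dominates the negative terms if $M_2$ is large.
- In between, $w^+=\Phi J+o(1)$.

Since $|J(\zeta)|\le k\eta$ and $e^{-\delta|s|}\le Ck(1+\eta)$, (12) also gives
$$W^++\mathcal E\le C(1+\eta)e^{-\kappa\eta},\qquad \mp W^\pm\le C_\mu(1+\eta)e^{-\kappa\eta-\mu d}.$$
By Lemma 5, $E=e^{-3\kappa(L-s)_+/4}$ is an envelope. For the lower barrier, $\mathcal E\ge e^{-3\kappa\eta/2}\ge aE^2$, so Lemma 6 applies. At $Y=0$ and fixed $\eta$ it gives
$$\liminf_{t\to\infty}u\ge\varepsilon e^{-\kappa\eta}(\phi(0)\eta-C),$$
which is positive for large $\eta$. So $L$ is an edge, and **Theorem 2 is proved**. ∎

## 7. Proof of Theorem 3

By Lemma 4(1), an envelope gives the corresponding upper bound on $N$. By Harnack's inequality and (2), a lower bound on $u$ along the axis gives one on $N$. We distinguish three cases.

**Case A: (C) with $c=c^*$, or (M) with $c=c^*>c^{**}$.** Here $\sigma=0$.

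In (C), let $h$ be the ground state of $P$, which decays faster than any exponential. Put $H=e^{\alpha s}h$ and $Z=1$. In (M) we have $\rho<0$ and $\gamma<0$, and we put $Z=1+M\Phi$ with $M$ large.

In both cases $\mathcal LH=0$, $H\to0$ at infinity, $Z\asymp1$, and $\mathcal LZ\ge1$ outside a disc. Since
$$\mathcal L(H/t+Z/t^2)=t^{-2}(\mathcal LZ-H-2Z/t),$$
Lemma 7 applies with $E=1/t$ and $\mathcal D$ a large disc. So $1/t$ is an envelope.

For small $b>0$, we have $\mathcal L(e^{-bt}Z)\ge0$ outside a disc. Hence $W=H/t-e^{-bt}Z$ is a lower barrier in the whole plane. Its margin is proportional to $t^{-2}$ in (C) and to $t^{-2}e^{\gamma s_+}$ in (M). It satisfies (5) with $E=1/t$, and at each time it is positive only on a bounded set. Lemma 6 gives $u(t,0)\ge a/t$.

**Case B: (G) with $c=c^{**}$, or (M) with $c=c^{**}\ge c^*$.** Here $\rho=0$, $\alpha>0$ and $\alpha\geq\beta$.

Let $\psi=\phi$ in (G), and let $\psi=H_\alpha$ from (8) in (M). Then $\psi$ is bounded, $\psi\asymp1$ on cores, and $\mathcal L\psi\ge0$. Hence
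$$\mathcal L(\psi/t+1/t^2)\ge t^{-2}(V-\psi-2/t).$$
Lemma 7, with $\mathcal D$ a large core, shows that $1/t$ is an envelope.

For the lower bound put $\zeta=(s-2\alpha t)/\sqrt t$ and
$$f=t^{-1}\big(e^{-\zeta^2/4}-e^{-2-\zeta^2/8}\big),$$
which vanishes at $|\zeta|=4$. For $|\zeta|\le4$,
$$
\mathcal L_0f=-\frac{e^{-2-\zeta^2/8}}{2t^2}\Big(e^{2-\zeta^2/8}+\frac{\zeta^2}8-\frac32\Big)\le-\frac a{t^2}.
$$
By (6), $\Phi f$ is a lower barrier in $\{|\zeta|<4\}$ with margin proportional to $t^{-2}$. Lemma 6 gives
$$u(t,2\alpha t,0)\ge a/t. \tag{13}$$
Cases A and B prove part 1.

**Case C: (M) with $c=c^{**}<c^*$.** Put $E=1/(1+s_+)$. Since $\rho=0$, (6) gives $\mathcal L(\Phi E)=O(E^2)$. By (3), for large $M$ the function $W=\Phi E+M\widetilde{E^2}$ satisfies the hypotheses of Lemma 7, with $\mathcal D$ a core. So $E$ and $Ee^{-d}$ are envelopes, and $N\le C/(1+|x-ct|)$.

Since $\sigma>0$, the argument for regime (a) gives $N(t,ct)\ge a$. Finally, $E\asymp1/t$ on $\{|\zeta|<4\}$, so the proof of (13) applies unchanged. The line $\tau=2\alpha t$ is the position $x=B^2ct/q^2$. This proves part 2. ∎
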